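\documentclass{amsart}

\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\dive{\preccurlyeq}
\newcommand\ov[1]{\overline{#1}}
\newcommand\tta{\mathtt{a}}
\newcommand\ttb{\mathtt{b}}
\newcommand\ttc{\mathtt{c}}

\begin{document}

\title[A direct construction of Coxeter-like groups]{A direct construction of Coxeter-like groups for set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy proved that the structure group of a finite, involutive, nondegenerate set-theoretic solution of the Yang--Baxter equation has a finite quotient that encodes a Garside structure. We give a short proof that starts from the defining relations and assumes no earlier result on structure groups or monoids.
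\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite nonempty set, and let $R(x, y) = (\sigma_x(y), \tau_y(x))$ be a map from~$X^2$ to itself. We call $(X, R)$ a \emph{solution} if $R$ obeys the Yang--Baxter equation $R^{12} R^{23} R^{12} = R^{23} R^{12} R^{23}$ on~$X^3$, is \emph{involutive} ($R^2 = \id$), and is \emph{nondegenerate} (all $\sigma_x$ and~$\tau_y$ are permutations of~$X$). The \emph{structure monoid}~$M$ and the \emph{structure group}~$G$ are generated by~$X$, subject to $xy = zt$ whenever $R(x, y) = (z, t)$.

Write $g \dive h$ if $g$ is a left-divisor of~$h$ in~$M$. An element of~$M$ is a \emph{Garside element} if it has the same divisors on the left and on the right, and these form a finite generating set of~$M$. Chouraqui~\cite{Cho} showed that $G$ is a Garside group: $M$ is cancellative, is a lattice under divisibility, has a Garside element, and has $G$ as its group of fractions.

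For a braid group, such a structure can be rebuilt from the symmetric group and its length function. Germs~\cite{DDM} give the general form of this construction. Let $g \mapsto \ov g$ be a projection of~$G$ onto a finite group~$W$. For $\alpha$ in~$W$, let $\ell(\alpha)$ be the least length of a word in~$X$ that represents~$\alpha$; words never contain inverses. The \emph{germ} of~$(W, X)$ is the set~$W$ in which only the products $\alpha\beta$ with $\ell(\alpha\beta) = \ell(\alpha) + \ell(\beta)$ are retained. It defines a monoid~$M(W)$, with generators~$[\alpha]$ for $\alpha \in W$, and relations $[1] = 1$ and $[\alpha][\beta] = [\alpha\beta]$ for the retained products. We say that $(W, X)$ \emph{provides a germ for~$M$} if $x \mapsto [\ov x]$ extends to an isomorphism $M \to M(W)$. The \emph{Cayley graph} of the germ has an edge labelled~$x$ from $\alpha$ to~$\alpha\ov x$ whenever $\ell(\alpha\ov x) = \ell(\alpha) + 1$.

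Chouraqui and Godelle~\cite{ChG} found such a Coxeter-like quotient for the solutions of class~$2$, and Dehornoy~\cite{Deh} found one for every solution. The general proofs known to us first determine the structure of the infinite group~$G$, and then descend to~$W$.

\begin{question}
Can $W$ be reached directly from the defining relations, with no prior knowledge of~$G$?
\end{question}

It can, and this gives a simpler proof of Dehornoy's theorem. The class, which need not be minimal, and the words~$w_x$ are recalled in Definition~\ref{Class}. The word~$w_x$ has length~$p$ and first letter~$x$.

\begin{theorem}[Dehornoy~\cite{Deh}]
\label{Main}
Let $(X, R)$ be a solution of size~$n$ and class~$p$. Let $W$ be the group obtained by adding the $n$~relations $w_x = 1$, $x \in X$, to the presentation of~$G$.

{\rm(i)} The group~$W$ has order~$p^n$, and the projection fits into an exact sequence $1 \to \ZZ^n \to G \to W \to 1$.

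{\rm(ii)} For $p \ge 2$, the pair $(W, X)$ provides a germ for~$M$, and there is a Garside element~$\Delta$ of~$M$ such that the projection identifies the Hasse diagram of the divisors of~$\Delta$ with the Cayley graph of the germ.
\end{theorem}

The condition $p \ge 2$, also imposed in~\cite{Deh} when $\Delta$ is defined, is necessary: for $p = 1$ both $W$ and~$M(W)$ are trivial. It excludes no solution, since class~$1$ implies class~$2$.

The proof in~\cite{Deh} relies on Rump's right-cyclic law~\cite{Rum}, on the $I$-structure of Gateva-Ivanova and Van den Bergh~\cite{GaV}, and on the Garside structure, which serves to extend a congruence from~$M$ to~$G$. In~\cite{DehRC}, the last two ingredients are derived from a calculus of iterated right-cyclic operations. The shortest later treatment we know is that of Feingesicht~\cite{Fei}, by braces and monomial matrices; see also \cite{LeV, LRV}. It takes as input the bijective cocycle $G \to \ZZ^X$ of Etingof, Schedler, and Soloviev, whose construction involves an induction on signed words \cite[Section~2.3]{ESS}, together with the description of~$M$ as the preimage of~$\NN^X$.

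We need only one observation about positive words: after a change of letters, the defining relations become commutations. This is the mirror image of \cite[Proposition~1.7]{ESS}; it yields the $I$-structure of~$M$, and Lemma~\ref{Steps} proves it in full. The homomorphism~$\varphi$ below is also from~\cite{ESS}. The words~$w_x$, the element~$\Delta$, and the count in Lemma~\ref{Delta} are from~\cite{Deh}, with $w_x$ and the subgroup~$N$ already in~\cite{ChG} for $p = 2$. Our contribution is the shortcut between these ingredients. One identity in~$M$ gives the kernel, one Euclidean division gives the elements of~$W$ together with their lengths, and the germ follows. The structure theorems for~$G$ then come out as consequences (Remark~\ref{After}).

\section{The steps of a word}

Whenever $R(x, y) = (z, t)$, we have
\begin{equation}
\label{Basic}
\sigma_x(y) = z, \qquad \sigma_z(t) = x, \qquad \sigma_x \sigma_y = \sigma_z \sigma_t.
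\end{equation}
The first equality defines~$\sigma_x$ and the second follows from $R(z, t) = (x, y)$. For the third, apply both sides of the Yang--Baxter equation to a triple $(x, y, s)$: the first entries are $\sigma_z \sigma_t(s)$ and~$\sigma_x \sigma_y(s)$.

Regard $X$ as the basis of~$\ZZ^X$, ordered coordinatewise, and let permutations of~$X$ act linearly. Put $\varphi(x) = (x, \sigma_x)$ in the group $\ZZ^X \rtimes \mathfrak{S}_X$. By~\eqref{Basic}, we have $\varphi(x)\varphi(y) = (x + z, \sigma_x\sigma_y) = \varphi(z)\varphi(t)$, so $\varphi$ extends to a homomorphism on words, on~$M$, and on~$G$. Writing $\varphi(g) = (v(g), \sigma_g)$, we obtain
\begin{equation}
\label{Product}
v(gh) = v(g) + \sigma_g(v(h)), \qquad \sigma_{gh} = \sigma_g \sigma_h.
\end{equation}
In particular,
\[
v(x_1 \cdots x_r) = s_1 + \dots + s_r \quad\text{with}\quad s_i = \sigma_{x_1 \cdots x_{i-1}}(x_i) \in X.
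\]
We call $s_1, \dots, s_r$ the \emph{steps} of the word $x_1 \cdots x_r$. Thus a word traces a lattice path in~$\NN^X$ from the origin, and $v$ records its endpoint.

\begin{lemma}
\label{Steps}
The map $v : M \to \NN^X$ is bijective, and $g \dive h$ is equivalent to $v(g) \le v(h)$.
\end{lemma}

\begin{proof}
Every sequence $s_1, \dots, s_r$ in~$X$ is the sequence of steps of exactly one word, whose letters are found successively from $x_i = \sigma_{x_1 \cdots x_{i-1}}^{-1}(s_i)$. Let $R(x, y) = (z, t)$, and compare two words $u\,xy\,u'$ and $u\,zt\,u'$. By~\eqref{Basic}, the two middle steps are $\sigma_u(x), \sigma_u(z)$ in the first word and $\sigma_u(z), \sigma_u(x)$ in the second, and all other steps agree. So applying $R$ at any two adjacent positions swaps the steps at these positions. Hence two words are equal in~$M$ if and only if they have the same steps up to order, that is, the same image under~$v$. This proves bijectivity.

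By~\eqref{Product}, $g \dive h$ implies $v(g) \le v(h)$. Conversely, if $v(g) \le v(h)$, choose $f$ in~$M$ with $v(f) = \sigma_g^{-1}(v(h) - v(g))$. Then $v(gf) = v(h)$, so $gf = h$.
\end{proof}

It follows that $(M, \dive)$ is a lattice. Since $v$ factors through~$G$, it also follows that $M$ embeds in~$G$, and so is cancellative. We write $|g|$ for the common length of the words that represent an element~$g$ of~$M$.

\begin{definition}[\cite{Deh}]
\label{Class}
Put $x \star y = \sigma_x^{-1}(y)$. Set $\Pi_1(y_1) = y_1$ and
\[
\Pi_{i+1}(y_1, \dots, y_{i+1}) = \Pi_i(y_1, \dots, y_i) \star \Pi_i(y_1, \dots, y_{i-1}, y_{i+1}).
\]
The solution has \emph{class}~$p \ge 1$ if $\Pi_{p+1}(x, \dots, x, y) = y$ for all $x, y$ in~$X$. In that case, $w_x$ denotes the word $x_1 \cdots x_p$, where $x_1 = x$ and $x_{i+1} = x_i \star x_i$.
\end{definition}

\begin{lemma}
\label{Straight}
If the solution has class~$p$, then $\varphi(w_x) = (px, \id)$ for every $x$ in~$X$.
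\end{lemma}

\begin{proof}
We have $x_i = \Pi_i(x, \dots, x)$, so $\Pi_{i+1}(x, \dots, x, y) = \sigma_{x_i}^{-1}(\Pi_i(x, \dots, x, y))$. By induction, $\Pi_{i+1}(x, \dots, x, y) = \sigma_{x_1 \cdots x_i}^{-1}(y)$. Taking $y = x$ shows that every step of~$w_x$ is~$x$. Taking $i = p$ gives $\sigma_{w_x} = \id$.
\end{proof}

\section{Using Euclidean division}

Fix a solution of size~$n$ and class~$p$. Let $N$ be the subgroup of~$G$ generated by the elements~$w_x$.

\begin{lemma}
\label{Kernel}
The subgroup~$N$ is normal in~$G$, and it is free Abelian with basis $(w_x)_{x \in X}$.
\end{lemma}

\begin{proof}
For $g$ in~$M$ and $x$ in~$X$, Lemma~\ref{Steps} gives
\[
g\, w_x = w_{\sigma_g(x)}\, g,
\]
because $v$ takes the value $v(g) + p\,\sigma_g(x)$ on both sides. With $g = w_y$, this shows that the elements~$w_x$ commute. With $g$ in~$X$, it shows that conjugation by a generator of~$G$ permutes them, so $N$ is normal. Their images $(px, \id)$ under~$\varphi$ are independent, so they form a basis of~$N$.
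\end{proof}

The group~$W$ of Theorem~\ref{Main} is therefore~$G/N$. For $a$ in~$\ZZ^X$, put $w^a = \prod_x w_x^{a_x}$. By~\eqref{Product} and Lemma~\ref{Straight}, we have
\begin{equation}
\label{Shift}
v(w^a g) = pa + v(g) \quad \text{for all $g$ in~$G$.}
\end{equation}
Let $D$ consist of the $p^n$~elements $d$ of~$M$ with $v(d) \in \{0, \dots, p-1\}^X$.

\begin{lemma}
\label{Shortest}
The projection maps $D$ bijectively onto~$W$. An element~$g$ of~$M$ lies in~$D$ if and only if $|g| = \ell(\ov g)$.
\end{lemma}

\begin{proof}
By~\eqref{Shift}, $v$ is constant modulo~$p$ on each coset of~$N$, so $D$ maps injectively to~$W$. As $w_x$ begins with~$x$, the relation $w_x = 1$ expresses $\ov x^{\,-1}$ as a positive word, so $M$ maps onto~$W$. Given $g$ in~$M$, divide each coordinate of~$v(g)$ by~$p$ to obtain $v(g) = pa + v(d)$ with $a \in \NN^X$ and $d \in D$. Then $g = w^a d$, by~\eqref{Shift} and Lemma~\ref{Steps}. Hence $\ov g = \ov d$, and $|g| > |d|$ unless $g = d$. So $D$ maps onto~$W$, and each $d$ in~$D$ is the unique shortest element of~$M$ with image~$\ov d$.
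\end{proof}

\begin{lemma}
\label{Delta}
Let $p \ge 2$, and let $\Delta$ be the element of~$M$ with $v(\Delta) = (p-1)\sum_{x \in X} x$. Then $\Delta$ is a Garside element whose set of divisors is~$D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Steps}, the left-divisors of~$\Delta$ form the set~$D$, which contains~$X$. A suffix of a shortest word for an element of~$W$ is again a shortest word, so, by Lemma~\ref{Shortest}, the right-divisors of~$\Delta$ lie in~$D$. They include the $p^n$~distinct elements $d^{-1}\Delta$ with $d \in D$, so they exhaust~$D$.
\end{proof}

\begin{lemma}
\label{Germ}
Let $p \ge 2$. Then $(W, X)$ provides a germ for~$M$, and $d \mapsto \ov d$ identifies the Hasse diagram of $(D, \dive)$ with the Cayley graph of the germ.
\end{lemma}

\begin{proof}
For $d, e$ in~$D$, Lemma~\ref{Shortest} gives $\ell(\ov d) + \ell(\ov e) = |de|$, and then
\begin{equation}
\label{Add}
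\ell(\ov d\, \ov e) = \ell(\ov d) + \ell(\ov e) \iff de \in D.
\end{equation}
Taking $e = x$ in~$X$, we see that the edges of the Cayley graph correspond to the pairs $(d, dx)$ of elements of~$D$. These are the covering pairs of $(D, \dive)$, because $D$ is closed under left-divisors.

By~\eqref{Add}, sending $[\ov d]$ to~$d$ for $d \in D$ defines a homomorphism $M(W) \to M$. In the other direction, consider a defining relation $xy = zt$ of~$M$. If $x = z$, then $y = t$ by~\eqref{Basic}, and the relation is trivial. If $x \ne z$, then $v(xy) = x + z$ has all coordinates at most~$1$, so $xy$ lies in~$D$, and \eqref{Add} gives $[\ov x][\ov y] = [\ov{xy}] = [\ov z][\ov t]$. Hence $x \mapsto [\ov x]$ defines a homomorphism $M \to M(W)$. It sends each $d$ in~$D$ to~$[\ov d]$, by~\eqref{Add} and induction on~$|d|$. The two homomorphisms are thus mutually inverse on generators, hence everywhere.
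\end{proof}

This proves Theorem~\ref{Main}. Part~(i) is given by Lemmas~\ref{Kernel} and~\ref{Shortest}, and part~(ii) by Lemmas~\ref{Delta} and~\ref{Germ}. The next two remarks are not needed for the theorem.

\begin{remark}
Every solution has a class, by the following argument adapted from~\cite{Deh}. If $y = x \star x$, then \eqref{Basic} gives $R(x, y) = (x, y)$, so $x = \tau_y^{-1}(y)$. Hence $x \mapsto x \star x$ is injective, and $(x, y) \mapsto (x \star x, x \star y)$ is a permutation of~$X^2$. Its $i$th power sends $(x, y)$ to $(x_{i+1}, \Pi_{i+1}(x, \dots, x, y))$, so every positive multiple of its order is a class.
\end{remark}

\begin{remark}
\label{After}
The results from which the earlier proofs start now follow, for finite~$X$. Each element of~$G$ is uniquely $w^a d$ with $a \in \ZZ^X$ and $d \in D$, so \eqref{Shift} shows that $v : G \to \ZZ^X$ is bijective~\cite{ESS}. Writing $a = b - c$ with $b, c \in \NN^X$ gives $w^a d = (w^c)^{-1}(w^b d)$, so $G$ is a group of fractions of~$M$. Conjugating $R$ by the flip of~$X^2$ yields a solution whose monoid is the opposite of~$M$, so Lemma~\ref{Steps} makes right-divisibility a lattice order as well. With Lemma~\ref{Delta}, this shows that $G$ is a Garside group~\cite{Cho}.
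\end{remark}

\section{An example}

We revisit the class~$3$ example of~\cite{Deh}. Here $X = \{\tta, \ttb, \ttc\}$, every $\sigma_x$ is the cycle $\sigma : \tta \mapsto \ttc \mapsto \ttb \mapsto \tta$, and the relations are $\tta\ttc = \ttb^2$, $\ttb\tta = \ttc^2$, and $\ttc\ttb = \tta^2$. The $i$th step of a word $x_1 \cdots x_r$ is $\sigma^{i-1}(x_i)$. For instance, $\tta\ttc$ has steps $\tta, \ttb$ and $\ttb^2$ has steps $\ttb, \tta$, so the first relation compares the two paths around a unit square.

The words $w_\tta = \tta\ttb\ttc$, $w_\ttb = \ttb\ttc\tta$, and $w_\ttc = \ttc\tta\ttb$ run along the three axes. The steps of a power of~$\tta$ are $\tta, \ttc, \ttb, \tta, \ttc, \ttb, \dots$, so $\Delta = \tta^6$, and $\ov\tta$ has order~$9$ in the group~$W$ of order~$27$.

To find a shortest word for~$\ov\tta^{\,7}$, divide $v(\tta^7) = 3\tta + 2\ttb + 2\ttc$ by~$3$. The remainder is $2\ttb + 2\ttc$, and the word with steps $\ttb, \ttb, \ttc, \ttc$ is $\ttb\ttc\ttb\ttc$. Hence $\tta^7 = w_\tta \cdot \ttb\ttc\ttb\ttc$ holds in~$M$, and $\ell(\ov\tta^{\,7}) = 4$.

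\end{document}
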